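\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rems*}{Remarks}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\p}{\partial}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Index}{\operatorname{Index}}
\newcommand{\rank}{\operatorname{rank}}

\title{Finitely summable Kasparov modules with a prescribed Dirac operator}
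\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{{\bf Abstract}}
\medskip

We prove a converse to Connes' theorem that a finitely summable spectral triple yields a trace. Let $A$ and $B$ be separable unital $C^*$-algebras, with $A$ simple, infinite dimensional and quasidiagonal, and $B$ nuclear. Subject only to a necessary condition on the class of the unit, every element of $KK^*(A,B)$ is represented by a smooth unbounded Kasparov module whose operator is prescribed in advance. That operator may be the Dirac operator of any closed spin manifold of dimension at least two and of the right parity. For a simple nuclear algebra with a trace which satisfies the UCT, it follows that every $K$-homology class and every homomorphism $K_*(A)\to\R$ comes from a finitely summable spectral triple, semifinite in the second case. Atiyah-Patodi-Singer boundary conditions carry these results to the mapping cone. For algebras without a trace, such as Cuntz-Krieger algebras, we show that even a bounded finitely summable module over the mapping cone detects only the boundary.

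\tableofcontents
\parskip=0.2cm

\section{Introduction}

The question studied here is which index pairings of a $C^*$-algebra can be computed by a local index formula. Carey, Phillips and Rennie \cite{CPR} proved an Atiyah-Patodi-Singer (APS) index theorem for unbounded Kasparov modules with discrete spectrum, intending it as a tool for semifinite noncommutative geometry. Their indices lie in the $K$-theory of the coefficient algebra. A trace on that algebra turns them into real numbers, and the local index formula \cite{CM,CPRS} computes these numbers when the module is smooth and finitely summable. Every $KK$-class has an unbounded representative \cite{BJ}, but finite summability is a real restriction: Connes \cite{Co} showed that it forces the algebra to have a trace. We show that for simple nuclear algebras satisfying the universal coefficient theorem (UCT) there is no other restriction, whatever the class.

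The circle illustrates the kind of module we are looking for. On $L^2(\mathbf T)$ we have $\D=-i\p_\theta=\sum_n n\Phi_n$, where the $\Phi_n$ are the projections onto the Fourier modes. A trigonometric polynomial $a$ acts as a band matrix, meaning that
$$\Phi_ja\Phi_k=0\quad\mbox{when }|j-k|\mbox{ is large}.$$
The boundedness of $[\D,a]$, and of all iterated commutators with $|\D|$, follows from this alone. Summability depends only on the ranks of the $\Phi_n$. The index pairing with a unitary $u$ is $\Index(PuP)$, where $P=\sum_{n\geq0}\Phi_n$. The module of the gauge action on a graph algebra, which is the main example in \cite{CPR}, has the same band structure. In both cases that structure comes from a circle action on the algebra.

Our main result, Theorem \ref{main}, produces such a structure without any symmetry. Let $A$ be simple, separable, unital, infinite dimensional and quasidiagonal, and let $B$ be separable, unital and nuclear. Fix a self-adjoint operator $\D$ with compact resolvent on a Hilbert space $\HH$, and suppose that the number of eigenvalues in an interval of some fixed length tends to infinity at both ends of the line. Then {\em every $x\in KK^1(A,B)$ with $[1_A]\times x=0$ is the class of $(\A,\HH\otimes B,\D\otimes1)$, for a representation of $A$ in which a dense $*$-subalgebra $\A$ acts by band matrices.} The condition on $[1_A]$ is necessary, and there is a matching statement for even classes. For example, the Dirac operator of the round $3$-sphere represents every odd $K$-homology class of every such algebra $A$.

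The converse to Connes' theorem is deduced in Theorem \ref{converse}. If $A$ is simple and nuclear, satisfies the UCT and has a trace, then every $K$-homology class is given by a smooth spectral triple which is $p$-summable for all $p>1$. Moreover every homomorphism $K_*(A)\to\R$ is the index map of a semifinite spectral triple with the same properties.

The trace also decides what happens on the mapping cones $M(F,A)$ of \cite{CPR}. For $A$ as in the last paragraph, APS boundary conditions give finitely summable representatives for all index maps on $M(\C,A)$. If $A$ has no trace, we show in Theorem \ref{obstruction} that the index map of a finitely summable {\em bounded} Fredholm module over $M(F,A)$ factors through the boundary algebra $F$. This is a tracial obstruction in the bounded picture, of the kind asked for by Goffeng and Mesland \cite[Introduction]{GM}.

The general problem of finding finitely summable representatives is recorded in \cite[Problem 3.19]{DGL}. Results which reach whole $K$-homology groups have relied on the geometry of particular examples. In the bounded picture these include hyperbolic groups \cite{EN}, Cuntz-Krieger algebras \cite{GM} and Ruelle algebras \cite{Ge}. For crossed products see \cite{DGL}, and for negative results on a fixed dense subalgebra see \cite{Pu}. Christensen and Ivan \cite{CI} built spectral triples of arbitrary summability on AF algebras. Skalski and Zacharias \cite{SZ} extended the construction to quasidiagonal algebras, but without control of summability. The deformations of Connes and Landi \cite{CL} keep a Dirac operator fixed while changing the algebra, by means of a torus action.

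Closest to our method is the work of Blackadar and Kirchberg \cite{BK}. They use irreducibility to perturb elements which almost commute with a finite rank projection to elements which commute with it exactly. One can read off from their results a finitely summable spectral triple on our algebras $A$, but in the zero class. To reach all classes we need a substitute for irreducibility on $C^*$-modules, and a way of spreading a $KK$-class thinly along the spectrum of $\D$.

The paper is arranged as follows. Section \ref{sec:prelim} collects the facts we use about Kasparov modules. In Section \ref{sec:trans} we introduce transitive representations, prove that they exist, and show that they convert band structure modulo compacts into exact band structure on a dense subalgebra. Section \ref{sec:main} contains the main theorem, whose proof uses a discrete version of the cylinder, and the converse to Connes' theorem. Mapping cones are treated in Section \ref{sec:aps}. In Section \ref{sec:ck} we return to Cuntz-Krieger systems and determine which of the real valued APS indices arising from \cite{CPR} are finitely summable.

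\section{Kasparov modules and summability}\label{sec:prelim}

Throughout, $A$ and $B$ are separable unital $C^*$-algebras. Representations of $A$ are unital, and Hilbert spaces are separable. For a right $C^*$-$B$-module $X$ we write $\End_B(X)$ and $\End^0_B(X)$ for the adjointable and the compact endomorphisms. We write $S\equiv T$ when $S-T$ is compact. For maps defined on $A$, the notation $\phi\equiv\psi$ means that $\phi(a)\equiv\psi(a)$ for all $a$. An operator $T$ on a Hilbert space $\HH$ is identified with $T\otimes1$ on $\HH\otimes B$. General references are \cite{Bl,BO}.

\begin{defn}
An {\bf unbounded Kasparov $A$-$B$-module} $(\A,X,\D)$ is given by a representation of $A$ on a nonzero countably generated $C^*$-$B$-module $X$, a self-adjoint regular operator $\D$ with compact resolvent, and a dense unital $*$-subalgebra $\A\subset A$ whose elements preserve ${\rm dom}\,\D$ and have bounded commutators with $\D$. It is {\bf even} if $X$ is graded, with $A$ even and $\D$ odd, and {\bf odd} if no grading is given. It is {\bf smooth}, or $QC^\infty$, if for $a\in\A$ all iterated commutators of $|\D|$ with $a$ and with $[\D,a]$ are bounded.
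\end{defn}

When $B=\C$ this is a {\bf spectral triple}. For a nonunital algebra we use the same terms for modules over the unitisation.

Let $\cN$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. Let $\K_\cN$ be the norm closed ideal generated by the projections of finite trace, and let $\LL^p\subset\K_\cN$ be the ideal of those $y\in\cN$ with $\|y\|_p=\tau(|y|^p)^{1/p}<\infty$. A {\bf semifinite spectral triple} is defined as above, with $A$ represented in $\cN$, with $\D$ affiliated to $\cN$, and with $\K_\cN$ in place of the compacts. It is {\bf $p$-summable} if $(1+\D^2)^{-1/2}\in\LL^p$.

A {\bf semifinite Fredholm module} over a $C^*$-algebra $C$ consists of a $*$-homomorphism $\rho:C\to\cN$ and an operator $V=V^*\in\cN$ such that $[V,\rho(c)]$ and $\rho(c)(V^2-1)$ lie in $\K_\cN$ for all $c\in C$. In the even case there is also a grading operator in $\cN$. We call the module {\bf finitely summable} if, for some $p<\infty$, we have $[V,\rho(c)]\in\LL^p$ for a dense set of $c$. The bounded transform of a finitely summable semifinite spectral triple has this property \cite{CP}.

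A semifinite Fredholm module of parity $j$ has an {\bf index map} $K_j(C)\to K_0(\K_\cN)\to\R$. This map is natural in $C$ and is unchanged by locally $\tau$-compact perturbations of $V$. A faithful tracial state $\tau_B$ on $B$ turns an unbounded Kasparov module into a semifinite spectral triple on $X\otimes_BL^2(B,\tau_B)$, whose index map is the $K_0(B)$-valued index followed by $(\tau_B)_*$. For these facts see \cite{KNR,PR}. If $X=\HH\otimes B$, the von Neumann algebra is $\B(\HH)\,\overline\otimes\,B''$ and the trace is ${\rm Tr}\otimes\tau_B$.

The absence of a trace will be used through the following standard lemma. Recall that a tracial state of $A$ is {\bf amenable} if, in some representation, it extends to a state of $\B(\HH)$ which is invariant under conjugation by the unitaries of $A$.

\begin{lemma}\label{gap}
Let $\rho:A\to\cN$ be a unital $*$-homomorphism. Suppose that $A$ has no tracial state, or that $\cN=\B(\HH)$ and $A$ has no amenable tracial state. Then there are unitaries $u_1,\dots,u_n\in A$ such that the map $y\mapsto\frac1n\sum_i\rho(u_i)y\rho(u_i)^*$ has norm less than $1$ on $L^2(\cN,\tau)$.
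\end{lemma}

\begin{proof}
Suppose the norm is $1$ for every finite list of unitaries containing $1$. By uniform convexity there is a net of unit vectors $y$ with $\|\rho(u)y\rho(u)^*-y\|_2\to0$ for every unitary $u\in A$. A weak$^*$ cluster point of the states $m\mapsto\tau(y^*my)$ of $\cN$ is invariant under each ${\rm Ad}\,\rho(u)$. Composing it with $\rho$ gives a trace of the excluded kind.
\end{proof}

\noindent{\bf Standing Assumptions (SA).} The algebra $B$ is nuclear, and $A$ has a faithful irreducible representation $(\sigma,\HH_\sigma)$ whose image contains no nonzero compact operator.

The condition on $A$ holds whenever $A$ is simple and infinite dimensional. It implies that the image of any faithful representation of $A$ contains no nonzero compact operator. Otherwise $A$ would contain a nonzero projection $e$ with $eAe$ finite dimensional, and $\sigma(e)$ would have finite rank. We call a representation {\bf standard} if it has the form $\pi=\pi_0\otimes1$ on $\HH\otimes B$, with $\pi_0$ a faithful representation on $\HH$. We need Kasparov's version of Voiculescu's theorem.

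\begin{thm}[\cite{Ka}]\label{absorb}
Assume {\bf SA} and let $\pi$ be a standard representation on $\HH\otimes B$.

\noindent{\rm(1)} For each unital completely positive map $\Theta:A\to\End_B(\HH\otimes B)$ there are isometries $v_n\in\End_B(\HH\otimes B)$ such that, for every $a\in A$, the operators $v_n^*\pi(a)v_n-\Theta(a)$ are compact and tend to zero in norm.

\noindent{\rm(2)} If $\phi$ is a representation of $A$ on a countably generated $C^*$-$B$-module, then $\phi\oplus\pi$ is unitarily equivalent to a representation $\pi'\equiv\pi$.
\end{thm}

Two consequences of the case $B=\C$ will be used. Any two faithful representations of $A$ are unitarily equivalent modulo compacts. Also, every unital completely positive map $A\to M_l(\C)$ is a pointwise limit of maps $w^*\sigma(\cdot)w$, where $w:\C^l\to\HH_\sigma$ is an isometry (Glimm's lemma).

We next put $KK$-classes in a normal form. A representation $\phi$ and a projection $P$ which commutes with it modulo compacts define a class $[\phi,P]\in KK^1(A,B)$. This is the class of the extension $a\mapsto P\phi(a)P$, and so
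\begin{equation}\label{oddrule}
[\phi,P]=[\phi',P]\quad\mbox{if }\phi\equiv\phi'.
\end{equation}
Every class in $KK^0(A,B)$ has the form $[\phi_+,\phi_-,U]$, where $U$ is unitary modulo compacts and $U\phi_+(\cdot)\equiv\phi_-(\cdot)U$. Its product with $[1_A]$ is $\Index U\in K_0(B)$. In the even case a compact change of the representations can change the class. What we use instead is the rule
\begin{equation}\label{evenrule}
[\phi_1,\phi_2,U]+[\phi_2,\phi_3,U']=[\phi_1,\phi_3,U'U],
\end{equation}
which is proved by rotating the two copies of $\phi_2$ into each other.

\begin{lemma}\label{normal}
Assume {\bf SA} and let $\pi$ be a standard representation on $\HH\otimes B$.

\noindent{\rm(1)} If $x\in KK^1(A,B)$ and $[1_A]\times x=0$, then $x=[\pi,P]$ for some projection $P$.

\noindent{\rm(2)} If $\rho$ and $\rho'$ are representations with $\rho\equiv\rho'\equiv\pi$, then every $x\in KK^0(A,B)$ has the form $[\rho,\rho',U]$.
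\end{lemma}

\begin{proof}
(1) Let $\mathcal Q=\End_B(\HH\otimes B)/\End^0_B(\HH\otimes B)$, and represent $x$ by a semisplit extension $\beta:A\to\mathcal Q$, possibly nonunital. After adding the trivial extension $\pi$, we may assume that $\beta(1)$ dominates a projection equivalent to $1$. Then $\beta(1)$ and $1$ are full and properly infinite. Their classes in $K_0(\mathcal Q)\cong K_1(B)$ are $[1_A]\times x=0$ and $0$. By \cite[Theorem 1.4]{Cu} they are equivalent, so there is an isometry $s\in\mathcal Q$ with $ss^*=\beta(1)$. The extension $s^*\beta(\cdot)s$ is unital and semisplit, and has class $x$. The Stinespring dilation \cite{Ka} of a unital completely positive lift gives $x=[\phi,P_0]$, with $\phi$ unital and $P_0$ a projection. Now add $[\pi,1]=0$, and apply Theorem \ref{absorb}(2) and \eqref{oddrule}.

(2) Write $x-[\rho,\rho',1]=[\phi_+,\phi_-,U_0]$. Add the degenerate triple $(\psi,\psi,1)$, where $\psi=(\phi_+\oplus\phi_-)^{\oplus\infty}\oplus\pi$. Both representations then become unitarily equivalent to $\psi$. By Theorem \ref{absorb}(2) the class is therefore $[\pi',\pi',U]$ for some $\pi'\equiv\pi$ and some $U$. By \eqref{evenrule},
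$$[\rho,\rho',U]=[\rho,\pi',1]+[\pi',\pi',U]+[\pi',\rho',1]=[\pi',\pi',U]+[\rho,\rho',1]=x.\qedhere$$
\end{proof}

\section{Transitive representations on $C^*$-modules}\label{sec:trans}

\begin{defn}
A representation $\rho$ of $A$ on a $C^*$-$B$-module $X$ is {\bf transitive} if, for all $k,c\in\End^0_B(X)$ with $\|k\|\leq1$ and all $\epsilon>0$, there is $a\in A$ with
\begin{equation}\label{trans}
\|a\|\leq1\quad\mbox{and}\quad\|c^*(\rho(a)-k)c\|<\epsilon.
\end{equation}
\end{defn}

For $B=\C$ this is irreducibility, by Kaplansky's density theorem. For $B\neq\C$ a standard representation is never transitive, since its matrix entries are scalars. A compact perturbation is nevertheless enough to make it so. The next result is related to Kirchberg's realisation of nuclear algebras as quotients of the CAR algebra by sums of one-sided ideals \cite{Ki}, although we do not use that theorem.

\begin{thm}\label{generic}
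Assume {\bf SA}. For every standard representation $\pi$ there is a transitive representation $\rho\equiv\pi$.
\end{thm}

\begin{proof}
By Voiculescu's theorem we may suppose that $\pi=\pi_0\otimes1$ on $\HH\otimes B$, where $\pi_0$ is an infinite direct sum of copies of $\sigma$. Let $\mathcal U$ be the group of unitaries in $\End_B(\HH\otimes B)$ which commute with $\pi(A)$ modulo compacts. Let $\mathcal R$ be the closure of $\{u^*\pi(\cdot)u:u\in\mathcal U\}$ in the topology of pointwise norm convergence. Since $A$ is separable, $\mathcal R$ is completely metrisable. Its elements are representations $\rho\equiv\pi$.

Let $\mathcal O(k,c,\epsilon)$ be the set of $\rho\in\mathcal R$ for which \eqref{trans} has a solution. These sets are open. Since $\End^0_B(\HH\otimes B)$ is separable, transitivity amounts to membership of countably many of them. By Baire's theorem it suffices to show that each of them is dense. Conjugation by an element of $\mathcal U$ is a homeomorphism of $\mathcal R$ which permutes these sets, so we need only show that $\pi$ lies in the closure of each $\mathcal O(k,c,\epsilon)$.

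We can make $\|(1-Q)c\|$ as small as we wish by choosing a finite rank projection $Q$ on $\HH$ which is supported on finitely many copies of $\sigma$. It is therefore enough to prove the following. Given such a $Q$, a finite set $\G=\G^*$ of unitaries in $A$, and $\delta>0$, there are $u\in\mathcal U$ and a contraction $a_0\in A$ with
\begin{equation}\label{claim}
\|[u,\pi(a)]\|\leq3\sqrt{8\delta}\quad(a\in\G),\qquad\|Q(u^*\pi(a_0)u-k)Q\|<3\delta.
\end{equation}

Group the copies of $\sigma$ so that $\HH=\HH_1\oplus\HH_1\oplus\HH_2$, with $Q$ supported on the first summand. Let $\pi_1$ be the standard representation on $\HH_1\otimes B$. A quasicentral approximate unit \cite{Ar} provides a finite rank operator $e$ on $\HH_1$ with $Q\leq e\leq1$ such that, with $f=(1-e^2)^{1/2}$,
$$\|e\pi_1(a)e+f\pi_1(a)f-\pi_1(a)\|<\delta\qquad(a\in\G).$$
Let $Q'$ be the range projection of $e$. The algebra $C=Q'\End_B(\HH_1\otimes B)Q'$ is a matrix algebra over $B$, and so is nuclear. Choose unital completely positive maps $\alpha:C\to M_l(\C)$ and $\beta:M_l(\C)\to C$ such that $\beta\circ\alpha$ moves $QkQ$, and each $Q'\pi_1(a)Q'$ with $a\in\G$, by less than $\delta$. By Glimm's lemma there is an isometry $w:\C^l\to\HH_\sigma$ with
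$$\|w^*\sigma(a)w-\alpha(Q'\pi_1(a)Q')\|<\delta\qquad(a\in\G).$$
As $\sigma$ is irreducible, Kaplansky's theorem gives a contraction $a_0\in A$ with
$$\|w^*\sigma(a_0)w-\alpha(QkQ)\|<\delta.$$
Now define
$$\Theta(a)=e\,\beta(w^*\sigma(a)w)\,e+f\pi_1(a)f.$$
This map is unital and completely positive, and $\Theta\equiv\pi_1$. For $a\in\G$ we have $\|\Theta(a)-\pi_1(a)\|<3\delta$. Since $eQ=Q$ and $fQ=0$, we also have $\|Q\Theta(a_0)Q-QkQ\|<2\delta$.

Theorem \ref{absorb}(1) gives an isometry $v$ with $v^*\pi_1(\cdot)v\equiv\Theta$, the difference having norm less than $\delta$ on $\G\cup\{a_0\}$. For a unitary $a\in A$,
$$[\pi_1(a),v]^*[\pi_1(a),v]=2\,{\rm Re}\,\big(\pi_1(a)^*(\pi_1(a)-v^*\pi_1(a)v)\big).$$
Hence $v$ commutes with $\pi_1(A)$ modulo compacts, and $\|[\pi_1(a),v]\|\leq\sqrt{8\delta}$ for $a\in\G$. Taking adjoints gives the same statements for $v^*$. The unitary
$$u=\begin{pmatrix}v&1-vv^*\\0&v^*\end{pmatrix}\oplus1$$
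therefore lies in $\mathcal U$ and satisfies the first inequality in \eqref{claim}. It satisfies the second because $uQ=vQ$.
\end{proof}

In a transitive representation, compact errors can be corrected from inside the algebra. The proof of this uses the convexity argument by which quasicentral approximate units are obtained in \cite{Ar}.

\begin{prop}\label{correct}
Let $\rho$ be a transitive representation of $A$ on $X$, and let $(E_n)$ be an increasing approximate unit of projections for $\End^0_B(X)$. Let $L$ be a bounded idempotent linear map on $\End_B(X)$ such that $L(E_nmE_n)=E_nL(m)E_n$ for all $m$ and $n$. Suppose that $L\rho(a)$ is compact for every $a\in A$. Then
$$\{a\in A:\ L\rho(a)=E_n\,L\rho(a)\,E_n\ \mbox{ for some }n\}$$
is dense in $A$.
\end{prop}

\begin{proof}
Let $Y$ be the Banach space of compact endomorphisms fixed by $L$, so that $L\rho$ maps $A$ into $Y$. Let $k\in Y$ with $\|k\|\leq1$. By transitivity there are contractions $a_n\in A$ with $\|E_n(\rho(a_n)-k)E_n\|\to0$. Then $y_n=L\rho(a_n)-k$ is a bounded sequence of compact endomorphisms, and $\|E_ny_nE_n\|\to0$. For any state $\omega$ of $\End^0_B(X)$,
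$$|\omega(y_n)-\omega(E_ny_nE_n)|\leq2\|y_n\|\,(1-\omega(E_n))^{1/2}\to0.$$
Thus $y_n\to0$ weakly in the Banach space $\End^0_B(X)$. The image under $L\rho$ of the unit ball of $A$ is convex, so its weak and norm closures coincide. Its norm closure therefore contains the unit ball of $Y$. By successive approximation, every $k\in Y$ equals $L\rho(b)$ for some $b\in A$ with $\|b\|\leq2\|k\|$.

Now let $a\in A$ and put $k=L\rho(a)$. The elements $k-E_nkE_n$ lie in $Y$ and tend to zero. So there are $b_n\to0$ in $A$ with $L\rho(b_n)=k-E_nkE_n$. Then $a-b_n\to a$ and $L\rho(a-b_n)=E_nkE_n$.
\end{proof}

\section{Kasparov modules with a prescribed Dirac operator}\label{sec:main}

Let $\D$ be a self-adjoint operator with compact resolvent on a Hilbert space $\HH$, and let $\ell>0$. We write $\Phi_0$ for the projection onto $\ker\D$. For $n\geq1$ we write $\Phi_{\pm n}$ for the spectral projection of $\pm\D$ corresponding to the interval $((n-1)\ell,n\ell]$.

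\begin{defn}
The operator $\D$ has {\bf thick spectrum} if, for some $\ell>0$, we have $\rank\Phi_n\to\infty$ as $|n|\to\infty$.
\end{defn}

The Dirac operator of a closed spin manifold of dimension $d\geq2$ has thick spectrum, since its positive and its negative eigenvalues both have counting function $c\lambda^d+O(\lambda^{d-1})$, see \cite{Iv}. So does the operator
\begin{equation}\label{logD}
\D=\sum_{n\in\Z}n\Phi_n,\qquad\rank\Phi_n=\lceil\log(2+|n|)\rceil\quad(n\neq0),
\end{equation}
which is $p$-summable for every $p>1$. By a suitable choice of its finite dimensional kernel, this operator can be made odd for a grading, with any given index.

\begin{thm}\label{main}
Let $A$ and $B$ satisfy {\bf SA}, and suppose that $A$ is quasidiagonal. Let $\D$ be an operator on $\HH$ with thick spectrum. Consider either of the following two situations.

\noindent{\rm(1)} The class $x\in KK^1(A,B)$ satisfies $[1_A]\times x=0$ in $K_1(B)$, and $X=\HH\otimes B$.

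\noindent{\rm(2)} The space $\HH=\HH_+\oplus\HH_-$ is graded, $\D$ is odd, and the class $x\in KK^0(A,B)$ satisfies
$$[1_A]\times x=\Index(\D_+)[1_B]-[N]\quad\mbox{in }K_0(B),$$
where $N$ is a finitely generated projective $B$-module, possibly zero. Here $X=(\HH\otimes B)\oplus N$, with $N$ in odd degree, and $\D$ is extended by zero on $N$.

Then there are a faithful representation of $A$ on $X$ and a dense unital $*$-subalgebra $\A\subset A$ such that $(\A,X,\D)$ is a smooth unbounded Kasparov module with class $x$.
\end{thm}

\begin{rems*}
(1) The conditions on $[1_A]\times x$ are necessary, because this element is the class of $(X,\D)$ in $KK^*(\C,B)$. In the odd case it is the obstruction to the existence of a spectral section \cite{MP}, and it vanishes when $K_1(B)=0$. In the even case the condition can always be met by enlarging $\ker\D_+$ and then choosing $N$.

\noindent(2) The algebra $A$ need not be nuclear or simple, and need not satisfy the UCT. The theorem applies to the unitisation of any nonelementary simple separable quasidiagonal algebra without unit. By \cite{Ch} it also applies to the full group algebra $C^*(\mathbf F_2)$.

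\noindent(3) The theorem fails for the Dirac operator of the circle. If the ranks of the $\Phi_n$ are at most $r$, then Fej\'er summation places every operator having bounded commutator with $\D$ in the nuclear algebra $M_r(\ell^\infty(\Z)\rtimes\Z)$. This forces $A$ to be exact, and $C^*(\mathbf F_2)$ is not.

\noindent(4) The subalgebra $\A$ is produced by the proof, and depends on $x$ and $\D$. We make no claim about a subalgebra given in advance, about real structures, or about meromorphic continuation of zeta functions. The resolvent cocycle form of the local index formula \cite{CPRS} needs only smoothness and finite summability.
\end{rems*}

The proof of Theorem \ref{main} takes up the next three subsections.

\subsection{Preliminaries}

We regard the $\Phi_n$ as compact projections on $X$, with $N$ included in the range of $\Phi_0$. For $m\in\End_B(X)$ and $l\in\Z$, the sum $m_l=\sum_n\Phi_{n+l}m\Phi_n$ converges strictly, and $\|m_l\|\leq\|m\|$. We call $m$ a {\bf band operator} if only finitely many $m_l$ are nonzero. The band operators form a unital $*$-algebra. Put
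$$L(m)=m-m_{-1}-m_0-m_1.$$
This map is idempotent, has norm at most $4$, and preserves the compact endomorphisms. We say that $m$ is {\bf tridiagonal} if $L(m)=0$. A representation $\rho$ is {\bf essentially tridiagonal} if $L\rho(a)$ is compact for all $a\in A$. The same terms will be used for other orthogonal decompositions indexed by integers.

In the even case we may regard $X=X_+\oplus X_-$ as a module over $B\oplus B$, whose endomorphisms are the even endomorphisms of $X$. Transitivity of an even representation will always refer to this module structure.

\begin{lemma}\label{reduce}
Let $\rho$ be a transitive and essentially tridiagonal representation of $A$ on $X$, and let $\A$ be the set of $a\in A$ such that $\rho(a)$ is a band operator. Then $(\A,X,\D)$ is a smooth unbounded Kasparov module.
\end{lemma}

\begin{proof}
Put $E_n=\sum_{|j|\leq n}\Phi_j$. Then $L$ commutes with compression by $E_n$. In the even case the grading exchanges $\Phi_j$ and $\Phi_{-j}$, so each $E_n$ is even and $L$ preserves the even endomorphisms. Thus Proposition \ref{correct} applies in both cases. It shows that, for a dense set of $a$, the operator $\rho(a)$ is the sum of a tridiagonal operator and an operator supported on some $E_n$. Hence $\A$ is dense.

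The algebraic sum of the modules $\Phi_nX$ is a core for $\D$, and band operators preserve it. The operators $\D-\ell\sum n\Phi_n$ and $|\D|-\ell\sum|n|\Phi_n$ are bounded and commute with each $\Phi_n$. Since $\big||n+l|-|n|\big|\leq|l|$, it follows that $[\D,m]$ and $[|\D|,m]$ are again bounded band operators whenever $m$ is a band operator. This gives both the boundedness of commutators and smoothness.
\end{proof}

The class of this module is that of $\rho$ together with the phase of $\D$. It remains to find a representation which is transitive, is essentially tridiagonal, and gives the right class.

As $A$ is quasidiagonal, there are a faithful representation $\pi_0$ on a Hilbert space $\HH'$ and nonzero finite rank projections $Q_1<Q_2<\cdots$, converging strongly to $1$, such that
\begin{equation}\label{qd}
\pi_0(a)\equiv\sum_{m\geq1}q_m\pi_0(a)q_m\qquad(a\in A),
\end{equation}
where $q_1=Q_1$ and $q_m=Q_m-Q_{m-1}$; see \cite[Chapter 7]{BO}. We have no control over the ranks of the $q_m$, but we can delay the appearance of large blocks for as long as we like.

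\begin{lemma}\label{fill}
Let $K=\bigoplus_{n\geq0}K_n$, where the $K_n$ are finite dimensional Hilbert spaces and $\dim K_n\to\infty$. Then $A$ has a faithful, essentially tridiagonal representation on $K$.
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ run through orthonormal bases of $K_0,K_1,\dots$ in order, and define $n(i)$ by $\xi_i\in K_{n(i)}$. The function $g(i)=\min_{n\geq n(i)}\dim K_n$ is nondecreasing and tends to infinity. Choose integers $r_m\geq1$ with $g(r_m)\geq\rank Q_{m+1}$.

Let $\pi$ be the direct sum, over $m\geq1$, of $r_m$ copies of $\pi_0$. We cut each of the $r_m$ copies belonging to $m$ into the blocks $Q_m,q_{m+1},q_{m+2},\dots$. Let $k$ be the compact difference between the two sides of \eqref{qd}. In such a copy, the part of $\pi_0(a)$ outside the diagonal blocks is compact and has norm at most $2\|k-Q_mkQ_m\|$. This tends to zero as $m\to\infty$. Hence $\pi(a)$ is block diagonal modulo compacts.

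Say that the blocks labelled $Q_m$ or $q_m$ have stage $m$. There are finitely many blocks of stage $m$, at least $r_m$ in number, and each has rank at most $\rank Q_m$. List the blocks in order of stage, choose an orthonormal basis for each, and identify the resulting sequence of vectors with $(\xi_i)$. A block of stage $m+1$ is then spanned by at most $g(r_m)$ consecutive vectors $\xi_i$, all with $i>r_m$. By the definition of $g$, it lies in $K_n\oplus K_{n+1}$ for some $n$. The blocks of stage $1$ have finite total rank. Thus every block diagonal operator is tridiagonal modulo finite rank.
\end{proof}

\subsection{The odd case: a discrete cylinder}

Let $\pi=\pi_0\otimes1$ on $Y=\HH'\otimes B$, with $\pi_0$ as in \eqref{qd}. By Lemma \ref{normal}(1) we have $x=[\pi,P']$ for a projection $P'$. We know nothing about the position of $P'$ relative to the blocks $q_m$. We therefore pass to the cylinder $\ell^2(\Z)\otimes Y$, where $P'$ can be traded for a half-space projection.

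Let $S\delta_n=\delta_{n+1}$ be the shift on $\ell^2(\Z)$, and let $R$ be the projection onto the closed span of $\{\delta_n:n\geq0\}$. Define a unitary $W$ and a representation $\rho_1$ by
$$W=S\otimes P'+1\otimes(1-P'),\qquad\rho_1(a)=W(1\otimes\pi(a))W^*.$$
The projection $W^*(R\otimes1)W$ acts on $\delta_n\otimes Y$ as $1$ if $n\geq0$, as $P'$ if $n=-1$, and as $0$ if $n<-1$. Discarding a degenerate summand, we find
\begin{equation}\label{cylclass}
[\rho_1,R\otimes1]=[\pi,P']=x.
\end{equation}
On the other hand,
$$\rho_1(a)=1\otimes\pi(a)+(S-1)\otimes P'\pi(a)(1-P')+(S^*-1)\otimes(1-P')\pi(a)P'.$$
Together with \eqref{qd}, this shows that
\begin{equation}\label{cylform}
\rho_1(a)=1\otimes d+\sum_{i=-1}^1S^i\otimes k_i,
\end{equation}
where $d$ commutes with every $q_m$ and $k_i\in\End^0_B(Y)$.

We now fit the cylinder into the spectrum of $\D$. Choose integers $1\leq c_1<c_2<\cdots$ such that
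$$\rank\Phi_j\geq4\rank Q_m\quad\mbox{whenever }|j|\geq c_m.$$
To the finite dimensional cell $\delta_n\otimes q_m\HH'$ we assign the level $\lambda(n,m)\in\Z$, where
$$\lambda(n,m)=\max\{n,\ c_m+\lfloor n/2\rfloor\},\qquad\lambda(-1-n,m)=-\lambda(n,m)\qquad(n\geq0).$$
The following properties are immediate from the formula.

\noindent(a) The level is positive for $n\geq0$ and negative for $n<0$.

\noindent(b) For fixed $m$, every level has absolute value at least $c_m$, and no level occurs more than twice.

\noindent(c) If $n\geq2c_m$, then $\lambda(n,m)=n$ and $\lambda(-1-n,m)=-n$.

Let $G_j\subset\ell^2(\Z)\otimes\HH'$ be the sum of the cells of level $j$. By (b),
$$\dim G_j\leq2\sum_{m:\,c_m\leq|j|}\rank q_m\leq\tfrac12\rank\Phi_j.$$
We claim that $\rho_1$ is essentially tridiagonal for the decomposition $\bigoplus_jG_j\otimes B$. The first term in \eqref{cylform} preserves every cell, so it is diagonal. Suppose that $k=Q_MkQ_M$ for some $M$, and that $|i|\leq1$. By (c), the operator $S^i\otimes k$ changes the level by at most one, except on finitely many cells. Hence $L(S^i\otimes k)$ is compact. Such $k$ are dense in $\End^0_B(Y)$ and $L$ is bounded, so the claim follows.

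Identify $G_j$ with a subspace of $\Phi_j\HH$, and let $K_j$ be its orthogonal complement there. Then $\dim K_j\to\infty$ as $|j|\to\infty$. Lemma \ref{fill} provides faithful, essentially tridiagonal representations $\pi_+$ on $\bigoplus_{j\geq0}K_j$ and $\pi_-$ on $\bigoplus_{j<0}K_j$. Thus
$$\rho_2=\rho_1\oplus(\pi_+\otimes1)\oplus(\pi_-\otimes1)$$
is an essentially tridiagonal representation on $X=\HH\otimes B$. By (a), the nonnegative spectral projection of $\D$ is $P=(R\otimes1)\oplus1\oplus0$. So \eqref{cylclass} gives $[\rho_2,P]=x$.

Finally, $\rho_2$ is unitarily equivalent to a standard representation, by way of $W\oplus1\oplus1$. Theorem \ref{generic} therefore gives a transitive representation $\rho\equiv\rho_2$. It is faithful and essentially tridiagonal, and $[\rho,P]=x$ by \eqref{oddrule}. Lemma \ref{reduce} now proves the odd case.

\subsection{Completing the proof of Theorem \ref{main}}

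In the even case we must choose the transitive representation first and adjust the class afterwards, since there is no analogue of \eqref{oddrule}.

Decompose $\HH_+$ into $K_0=\ker\D_+$ and the spaces $K_n=(\Phi_n+\Phi_{-n})\HH_+$ for $n\geq1$. Then $\dim K_n=\rank\Phi_n$ for $n\geq1$. Lemma \ref{fill} gives a standard representation $\pi$ on $X_+=\HH_+\otimes B$ which is essentially tridiagonal for this decomposition. Apply Theorem \ref{generic} with the coefficient algebra $B\oplus B$. We obtain representations $\rho_+\equiv\rho'\equiv\pi$ on $X_+$ such that $\rho_+\oplus\rho'$ is transitive over $B\oplus B$. By Lemma \ref{normal}(2) we may write $x=[\rho_+,\rho',U]$.

Let $V_+:X_+\to X_-$ be the phase of $\D_+$. Our hypothesis says that
$$\Index V_+=\Index(\D_+)[1_B]-[N]=[1_A]\times x=\Index U.$$
So $V_+U^*:X_+\to X_-$ is unitary modulo compacts and has index zero. Both modules are isomorphic to $\ell^2\otimes B$, by the stabilisation theorem. Such an operator is a compact perturbation of a unitary \cite{Mi}, say $W\equiv V_+U^*$. Put $\rho_-=W\rho'(\cdot)W^*$. Then $\rho=\rho_+\oplus\rho_-$ is faithful and transitive on $X$, and
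$$[\rho_+,\rho_-,V_+]=[\rho_+,\rho_-,WU]=x.$$

It remains to check that $\rho$ is essentially tridiagonal. Let $a\in A$. We have $\rho_+(a)\equiv m$, where $m$ is tridiagonal for the spaces $K_n$ and is supported on $K_0^\perp$. Hence $\rho(a)\equiv m\oplus V_+mV_+^*$. The last operator is tridiagonal for the projections $\Phi_n+\Phi_{-n}$, and it commutes with the phase of $\D$. It is therefore tridiagonal for the projections $\Phi_n$. Lemma \ref{reduce} completes the proof.\qed

\subsection{A converse to Connes' theorem}

\begin{thm}\label{converse}
Let $A$ be a simple, separable, unital, nuclear, infinite dimensional $C^*$-algebra which satisfies the UCT. The following are equivalent.

\noindent{\rm(1)} $A$ has a tracial state.

\noindent{\rm(2)} $A$ has a finitely summable semifinite spectral triple.

\noindent{\rm(3)} Every class in $K^0(A)$ and $K^1(A)$ is represented by a smooth spectral triple which is $p$-summable for all $p>1$.

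\noindent{\rm(4)} For $j=0,1$, every homomorphism $K_j(A)\to\R$ is the index map of a smooth semifinite spectral triple which is $p$-summable for all $p>1$.
\end{thm}

\begin{proof}
Assume (1). The trace is faithful since $A$ is simple. A separable nuclear algebra with a faithful tracial state which satisfies the UCT is quasidiagonal \cite{TWW}. So Theorem \ref{main} applies, and we take $\D$ as in \eqref{logD}. With $B=\C$ we obtain (3).

For (4), let $\varphi:K_j(A)\to\R$ be a homomorphism, and let $G\subset\R$ be the countable group generated by $\mathbf Q$ and the range of $\varphi$. Let $B$ be the simple unital AF algebra with ordered $K_0$-group $(G,G\cap\R_+,1)$. Its trace $\tau_B$ induces the inclusion $G\subset\R$, and $K_1(B)=0$. By the UCT some $x\in KK^j(A,B)$ induces $\varphi:K_j(A)\to G$. Represent $x$ as in Theorem \ref{main}, using the first remark after that theorem, and pass to the semifinite spectral triple defined by $\tau_B$. This proves (4).

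Each of (3) and (4) implies (2), since our spectral triples are nonzero by definition. The implication from (2) to (1) is Connes' theorem \cite{Co}, and we include a proof for the semifinite case. For $\lambda>0$ put $R=(i+\D/\lambda)^{-1}$, and choose an integer $k$ with $R\in\LL^{2k}$. For $a\in\A$,
$$[R^k,a]=-\lambda^{-1}\sum_{r=1}^kR^r[\D,a]R^{k+1-r}.$$
As $R$ is a normal contraction, H\"older's inequality gives
$$\|[R^k,a]\|_2\leq k\lambda^{-1}\|[\D,a]\|\,\|R\|_{2k}^k=k\lambda^{-1}\|[\D,a]\|\,\|R^k\|_2.$$
So as $\lambda\to\infty$ the unit vectors $R^k/\|R^k\|_2$ asymptotically commute with $\A$, and hence with $A$. By Lemma \ref{gap}, $A$ has a tracial state.
\end{proof}

\begin{rems*}
(1) The range $p>1$ in (3) is optimal. A $1$-summable operator on a Hilbert space has arbitrarily long gaps in its spectrum, and there is no spectral flow from $\D$ to $u\D u^*$ across a gap longer than $2\|[\D,u]\|$. So a $1$-summable odd spectral triple pairs trivially with $K_1(A)$.

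\noindent(2) The UCT enters the equivalence of (1), (2) and (3) only through \cite{TWW}. A recent preprint of Lin \cite[Theorem 1.3]{Li} proves the required quasidiagonality without it. If $A$ is exact rather than nuclear and satisfies the UCT, then \cite{Ga} and the same proof show that (3) holds exactly when $A$ has an amenable trace.
\end{rems*}

\section{APS boundary conditions and summability for the mapping cone}\label{sec:aps}

For a $C^*$-subalgebra $F\subset A$ we use the mapping cone in the form
$$M(F,A)=\{f\in C([0,1],A):\ f(0)\in F,\ f(1)=0\}.$$
Write $SA=C_0((0,1),A)$, and let $ev$ be evaluation at $0$. The extension $0\to SA\to M(F,A)\to F\to0$ is semisplit, and so gives an exact sequence \cite[19.4]{Bl}
\begin{equation}\label{puppe}
KK^j(F,B)\stackrel{ev^*}{\longrightarrow}KK^j(M(F,A),B)\longrightarrow KK^{j+1}(A,B)\longrightarrow KK^{j+1}(F,B).
\end{equation}
The middle map is restriction to $SA$ followed by Bott periodicity. The last map is, up to sign, restriction to $F$. We call the elements of the range of $ev^*$ {\bf boundary classes}.

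\subsection{Quasidiagonal algebras}

The following is the construction of \cite{CPR}, carried out on a cylinder of finite length. The analysis is simple here because the operators provided by Theorem \ref{main} have scalar matrix entries.

\begin{prop}\label{apsexist}
Let $A$ and $B$ satisfy {\bf SA}, with $A$ quasidiagonal. Modulo boundary classes, every element of $KK^j(M(\C,A),B)$ is represented by an unbounded Kasparov module $(\mathcal M,\hat\HH\otimes B,\hat\D)$. Here $\hat\D$ is an operator on the Hilbert space $\hat\HH$, defined by APS boundary conditions, which is $p$-summable for all $p>2$.
\end{prop}

\begin{proof}
Let $x\in KK^{j+1}(A,B)$ be the image of the given class in \eqref{puppe}. Then $[1_A]\times x=0$. By Theorem \ref{main}, $x$ is the class of a module $(\A,\HH\otimes B,\D)$, where $\D$ is as in \eqref{logD} and has no kernel, and $\A$ acts by band operators.

If $x$ is odd, put $T=\D$ and consider on the graded space $\hat\HH=L^2([0,1],\HH)^2$ the expression
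\begin{equation}\label{hatD}
\hat\D=\begin{pmatrix}0&-\p_t+T\\ \p_t+T&0\end{pmatrix}.
\end{equation}
If $x$ is even, with grading $\Gamma$, consider $\hat\D=-i\Gamma\p_t+\D$ on the ungraded space $\hat\HH=L^2([0,1],\HH)$. Identify $\HH_+$ with $\HH_-$ by the phase of $\D$. After a constant unitary change of basis in $\C^2$, this operator also takes the form \eqref{hatD}, with $T=|\D_+|$. In both cases $M(\C,A)$ acts pointwise.

Let $P$ be the nonnegative spectral projection of $T$. On the two components we impose the APS conditions
$$P\xi_1(0)=0,\quad(1-P)\xi_1(1)=0,\qquad(1-P)\xi_2(0)=0,\quad P\xi_2(1)=0.$$
Then $\hat\D$ is a direct sum of ordinary differential operators, indexed by the eigenvalues $r$ of $T$. In each summand $\p_t+r$ and $-\p_t+r$ carry Dirichlet conditions at opposite ends, and so are mutually adjoint. Thus $\hat\D$ is self-adjoint. As in \cite[Lemma 4.1]{CPR},
$$\|(\pm\p_t+r)\xi\|^2=\|\xi'\|^2+r^2\|\xi\|^2\pm r\big(|\xi(1)|^2-|\xi(0)|^2\big),$$
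and the boundary conditions make the last term nonnegative. By min-max comparison with the Neumann Laplacian, the singular values of $\pm\p_t+r$ are bounded below by $(\pi^2n^2+r^2)^{1/2}$, $n\geq0$. Since $T$ is $q$-summable for all $q>1$, the operator $\hat\D$ is $p$-summable for all $p>2$.

Let $\mathcal M$ be the span of the smooth scalar functions on $[0,1]$ and the elements $h\otimes a$ with $h\in C_c^\infty(0,1)$ and $a\in\A$. This is a dense $*$-subalgebra of the unitisation of $M(\C,A)$. The algebraic sum of the domains of the ordinary differential operators, tensored with $B$, is a core for $\hat\D$. Since $\A$ acts by band operators, $\mathcal M$ preserves this core and has bounded commutators with $\hat\D$. So we have an unbounded Kasparov module.

To identify its restriction to $SA$, let $\hat\D'$ be the same expression with periodic boundary conditions. This is the usual formula for the exterior product of $x$ with the fundamental class of the circle \cite{BJ}. Its restriction to $SA$ therefore corresponds to $\pm x$ under Bott periodicity. An element $f=h\otimes a$ maps ${\rm dom}\,\hat\D'$ into ${\rm dom}\,\hat\D$, and $\hat\D f-f\hat\D'$ is bounded. Let $V$ and $V'$ be the bounded transforms. The commutator estimate of \cite{BJ}, applied to $\hat\D\oplus\hat\D'$, gives $Vf\equiv fV'\equiv V'f$. Hence the two modules have the same class over $SA$. After replacing $x$ by $-x$ if necessary, the result follows from \eqref{puppe}.
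\end{proof}

\begin{cor}
If $A$ satisfies the hypotheses and the equivalent conditions of Theorem \ref{converse}, then statements {\rm(3)} and {\rm(4)} of that theorem hold for $M(\C,A)$, with $p>2$ in place of $p>1$ and without the assertion of smoothness.
\end{cor}

\begin{proof}
The mapping cone satisfies the UCT, so we may argue as before, with $B$ equal to $\C$ or to an AF algebra. Since $K_1(B)=0$, every boundary class is represented by a graded finitely generated projective module with the zero operator.
\end{proof}

\subsection{Algebras without a trace}

Connes' theorem says nothing about bounded Fredholm modules, and purely infinite algebras can have many finitely summable ones \cite{EN,Ge,GM}. On the mapping cone the presence of a central coordinate changes this. The argument is similar in spirit to the use of a spectral gap to split cocycles of product groups \cite{BFGM}; compare also \cite{Pu}. No dense subalgebra is fixed in advance, and {\bf SA} is not assumed.

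\begin{thm}\label{obstruction}
Let $F\subset A$ be any $C^*$-subalgebra. Let $(\rho,V)$ be a finitely summable semifinite Fredholm module over $M(F,A)$, of parity $j$, relative to $(\cN,\tau)$.

\noindent{\rm(1)} If $A$ has no tracial state, then the index map of $(\rho,V)$ vanishes on the kernel of $ev_*:K_j(M(F,A))\to K_j(F)$.

\noindent{\rm(2)} If $\cN=\B(\HH)$ and $A$ has no amenable tracial state, then the $K$-homology class of $(\rho,V)$ is a boundary class.
\end{thm}

\begin{proof}
Put $J=[\frac14,\frac34]$ and $I=C_0((\frac14,\frac34),A)$. The inclusion $I\subset SA$ is a homotopy equivalence. By exactness, it suffices to show that the restriction of $(\rho,V)$ to $I$ has zero index map in case (1), and zero class in case (2). We do this by showing that the module can be cut at $t=\frac12$.

Restriction to $J$ maps $M(F,A)$ onto the unital algebra $C(J,A)$. Let $z\in\cN$ be the image under $\rho$ of the corresponding central projection in $M(F,A)^{**}$. The formula $\rho_J(f|_J)=\rho(f)z$ defines a unital $*$-homomorphism $\rho_J:C(J,A)\to z\cN z$, which agrees with $\rho$ on $I$. We may assume that $z\neq0$. Put $V_J=zVz$. For $f\in I$,
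$$(V-V_J)\rho(f)=(1-z)[V,\rho(f)]\in\K_\cN,$$
so over $I$ we may replace $(\rho,V)$ by $(\rho_J,V_J)$. For every $f\in M(F,A)$ we have $[V_J,\rho_J(f|_J)]=z[V,\rho(f)]z$. From now on we suppress $\rho_J$. Then $V_J$ commutes with all of $C(J,A)$ modulo $\K_\cN$, and for some $p\geq2$ the unital $*$-algebra
$$\mathcal C=\{b\in C(J,A):[V_J,b]\in\LL^p\}$$
is dense in $C(J,A)$.

Every unitary of $C(J,A)$ is a limit of unitaries of $\mathcal C$. Indeed, let $b\in\mathcal C$ be close to a unitary, and put $y=1-b^*b$. Then $b(1-y)^{-1/2}$ is a unitary close to $b$. It lies in $\mathcal C$ by the binomial series and the estimate $\|[V_J,y^k]\|_p\leq k\|y\|^{k-1}\|[V_J,y]\|_p$. Apply Lemma \ref{gap} to the constant functions $A\subset C(J,A)$, and approximate the resulting unitaries in this way. We obtain unitaries $w_1,\dots,w_n\in\mathcal C$ such that
$$\Psi(y)=\frac1n\sum_{i=1}^nw_iyw_i^*$$
has norm $c<1$ on $L^2(z\cN z,\tau)$. It is a contraction for the operator norm, so by interpolation its norm on $L^p(z\cN z,\tau)$ is at most $c^{2/p}<1$. Moreover
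$$R:=V_J-\Psi(V_J)=\frac1n\sum_i[V_J,w_i]w_i^*\in\LL^p.$$

Let $h\in C(J)$ be a scalar function, not necessarily in $\mathcal C$, and put $K=[V_J,h]\in\K_\cN$. Since $h$ commutes with the $w_i$, we have $K-\Psi(K)=[R,h]$. Therefore
$$K-\Psi^k(K)=\sum_{i=0}^{k-1}\Psi^i([R,h]).$$
The operator $K$ is a norm limit of elements of $z\LL^2z$, so $\Psi^k(K)\to0$ $\sigma$-weakly. As $\|\cdot\|_p$ is $\sigma$-weakly lower semicontinuous, we conclude that
\begin{equation}\label{uniform}
\|[V_J,h]\|_p\leq\frac{2\|R\|_p}{1-c^{2/p}}\,\|h\|_\infty\qquad(h\in C(J)).
\end{equation}
Only the supremum norm of $h$ appears on the right. Let $h$ decrease pointwise to the characteristic function of $[\frac14,\frac12]$. The corresponding operators converge strongly to a projection $\chi\in z\cN z$ which commutes with $C(J,A)$, and with the grading if there is one. By \eqref{uniform} and lower semicontinuity, $[V_J,\chi]\in\LL^p\subset\K_\cN$.

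Now consider the direct sum of cones
$$C=C_0((\tfrac14,\tfrac12],A)\oplus C_0([\tfrac12,\tfrac34),A).$$
It is represented in $z\cN z$ by $(f,g)\mapsto\tilde f\chi+\tilde g(z-\chi)$, where $\tilde f,\tilde g\in I$ are any extensions of $f$ and $g$. Since $[V_J,\chi]\in\K_\cN$, the operator $V_J$ makes this a semifinite Fredholm module over $C$. Our module over $I$ is its pullback along the restriction map $I\to C$. But $C$ is contractible, so its $K$-theory and $K$-homology vanish.
\end{proof}

\section{Applications to Cuntz-Krieger systems}\label{sec:ck}

Let $E$ be a finite directed graph whose vertex matrix $A_E$ is primitive and different from $(1)$. The graph algebra $A=C^*(E)$ is simple and purely infinite, and so has no trace. The fixed point algebra $F$ of the gauge action is a simple, unital, infinite dimensional AF algebra. Thus Theorem \ref{converse} gives finitely summable triples on $F$, while Theorem \ref{obstruction} applies to $M(F,A)$.

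In \cite[Section 6]{CPR} it is shown that the APS module of the gauge action induces an isomorphism
$$\Index_{\hat\D}:K_0(M(F,A))\to K_0(F).$$
By a {\bf real valued APS index} we mean the composite of this map with a homomorphism $K_0(F)\to\R$. Every homomorphism $K_0(M(F,A))\to\R$ is of this form. Since $K_1(F)=0$, the kernel of $ev_*:K_0(M(F,A))\to K_0(F)$ is $K_1(A)\cong\ker(1-A_E^t)\subset\Z^{E^0}$.

\begin{prop}
A real valued APS index is the index map of a finitely summable semifinite Fredholm module over $M(F,A)$ if and only if it vanishes on $K_1(A)$. All real valued APS indices have this property if and only if $1$ is not an eigenvalue of $A_E$.
\end{prop}

\begin{proof}
Necessity is Theorem \ref{obstruction}(1). Conversely, let $\varphi$ vanish on $\ker ev_*$. As $\R$ is divisible, $\varphi=\psi\circ ev_*$ for some homomorphism $\psi:K_0(F)\to\R$. By Theorem \ref{converse}, $\psi$ is the index map of a finitely summable semifinite spectral triple on $F$. Pull its bounded transform back along $ev$. The result is finitely summable, because the preimage of a dense set under an open map is dense.

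For the last statement, $K_1(A)$ is a free abelian group, and it is nonzero exactly when $1$ is an eigenvalue of $A_E$. In that case it has a nonzero homomorphism to $\R$, which extends to $K_0(M(F,A))$.
\end{proof}

For example, the matrix $A_E=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ has eigenvalue $1$. So part of the $K$-theoretic information in its APS index cannot be recovered from any finitely summable module, for any trace and any dense subalgebra of $M(F,A)$.

We finish with the Cuntz algebra $O_n$, where the obstruction is a torsion phenomenon.

\begin{prop}
For $n\geq2$ we have $K^0(M(\C,O_n))\cong\Z$. A class is represented by a finitely summable Fredholm module if and only if it is divisible by $n-1$.
\end{prop}

\begin{proof}
The group $K_0(O_n)=\Z/(n-1)\Z$ is generated by the class of the unit, and $K_1(O_n)=0$ \cite{Cu}. So $K_1(M(\C,O_n))=0$, and $ev_*$ identifies $K_0(M(\C,O_n))$ with $(n-1)\Z\subset K_0(\C)$. By the UCT,
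$$K^0(M(\C,O_n))={\rm Hom}((n-1)\Z,\Z)\cong\Z,$$
and the boundary classes are the multiples of $n-1$. These are represented by finite dimensional modules. By Theorem \ref{obstruction}(2), no other class is finitely summable.
\end{proof}

Taking $F=0$ in Theorem \ref{obstruction} shows in the same way that no nonzero element of $K^0(SO_n)\cong\Z/(n-1)\Z$ is finitely summable. Every element of $K^1(O_n)$ is finitely summable, by \cite{GM}. Thus, for $n\geq3$, the passage from an odd module to its even suspension preserves the index but destroys finite summability.

\end{document}
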